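\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\rnp{\mathbb{R}^n_+}
\def\hemi{\mathbb{S}_+}
\def\eps{\epsilon}
\def\ue{u_\epsilon}
\def\he{h_\epsilon}
\def\pe{p_\epsilon}
\def\qe{q_\epsilon}
\def\re{r_\epsilon}
\def\me{\mu_\epsilon}
\def\huno{H^1_0(\Omega)}
\def\bdry{\partial\Omega}
\def\Ono{\overline{\Omega}\setminus\{0\}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\title[Multiplicity and Pohozaev stability: a short proof]{A short proof of multiplicity and Pohozaev stability for Hardy-Schr\"odinger equations with boundary singularity}
\author{Claude}
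\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\rn$, $n\geq 3$, be a smooth bounded domain whose boundary passes through the origin, and let $0<s<2$. Ghoussoub, Mazumdar and Robert proved two theorems on the critical equation
$$-\Delta u-\gamma\frac{u}{|x|^2}-h(x)u=\frac{|u|^{2^\star(s)-2}u}{|x|^s},\qquad u\in\huno,$$
with coercive linear part. It has infinitely many solutions if $\gamma<\frac{n^2}{4}-1$ and the second fundamental form of $\bdry$ at $0$ is non-positive and non-zero. Moreover, if the mean curvature at $0$ (or, for $\gamma>\frac{n^2-1}{4}$, the boundary mass) is non-zero, then the absence of positive solutions persists, below any given energy, under $C^1$-perturbations of $h$.

We give short proofs of both theorems, and of the compactness theorems behind them, under the original hypotheses. A differential inequality in one variable replaces the decomposition into bubbles, the sharp pointwise estimates and the Green's functions. On star-shaped domains, we also remove the energy bound from the stability statement.
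\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper returns to the memoir \cite{gmr} of Ghoussoub, Mazumdar and Robert on critical equations whose Hardy potential is singular at a boundary point, with the aim of proving its main theorems in a simple way. Throughout, $\Omega\subset\rn$ is a smooth bounded domain, $n\geq3$, $0\in\bdry$, and
$$0<s<2,\qquad \gamma<\frac{n^2}{4},\qquad q:=2^\star(s)=\frac{2(n-s)}{n-2}.$$
Given $h\in C^1(\overline\Omega)$, one looks for weak solutions of
\begin{equation}\label{one}
-\Delta u-\gamma\frac{u}{|x|^2}-h(x)u=\frac{|u|^{q-2}u}{|x|^s},\qquad u\in\huno.
\end{equation}
We fix $h_0\in C^1(\overline\Omega)$. Except in Theorem \ref{th:star}, we assume that $L:=-\Delta-\gamma|x|^{-2}-h_0$ is coercive, that is, for some $c>0$,
$$Q(u):=\int_\Omega\Big(|\nabla u|^2-\gamma\frac{u^2}{|x|^2}-h_0u^2\Big)dx\geq c\int_\Omega|\nabla u|^2dx\quad\hbox{for all }u\in\huno.$$

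For $\gamma=s=0$, this is the problem of Brezis-Nirenberg \cite{bn}, for which Devillanova-Solimini \cite{ds} found infinitely many solutions when $n\geq7$. Their method was carried over to a Hardy potential by Cao-Yan \cite{cy}, and to Hardy-Sobolev terms by Yan-Yang \cite{yy}. The role of the curvature at a boundary singularity was discovered by Ghoussoub-Kang \cite{gk}. For $\gamma=0$, Ghoussoub-Robert then obtained ground states \cite{gr1} and infinitely many solutions \cite{gr2}. For ground states when $\gamma\neq0$, see Chern-Lin \cite{cl}, Ghoussoub-Robert \cite{gr4} and the references in \cite{gmr}.

The common difficulty in these works is the invariance of $\int|\nabla u|^2$, $\int u^2|x|^{-2}$ and $\int|u|^q|x|^{-s}$ under the dilations
\begin{equation}\label{dil}
u^r(x):=r^{a}u(rx),\qquad a:=\frac{n-2}{2}.
\end{equation}
A bounded sequence of solutions may therefore concentrate at $0$, possibly on several scales at once.

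\subsection{The linear model and the boundary mass} Set
$$\sigma:=\sqrt{\frac{n^2}{4}-\gamma},\qquad \beta_\pm:=\frac n2\pm\sigma .$$
The functions $x_1|x|^{-\beta_\pm}$ are annihilated by $-\Delta-\gamma|x|^{-2}$ on $\rnp:=\{x_1>0\}$. The two thresholds that appear below are
$$\gamma<\frac{n^2}{4}-1\iff\sigma>1,\qquad\qquad\gamma\leq\frac{n^2-1}{4}\iff\sigma\geq\frac12 .$$
We write $II_0$ for the second fundamental form of $\bdry$ at $0$, with the sign that makes it positive for a ball, $H(0)$ for its trace, and $d(x):=d(x,\bdry)$.

\begin{defi}[\cite{gr4}, \cite{gmr}]\label{def:mass}
Let $\gamma>\frac{n^2-1}{4}$. The boundary mass is $m_{\gamma,h_0}(\Omega):=c_2/c_1$, where $\HH\in C^2(\Ono)$ is a positive solution of $L\HH=0$ in $\Omega$ that vanishes on $\bdry\setminus\{0\}$ and satisfies, with $c_1>0$,
\begin{equation}\label{exp:H}
\HH(x)=c_1\frac{d(x)}{|x|^{\beta_+}}+c_2\frac{d(x)}{|x|^{\beta_-}}+o\Big(\frac{d(x)}{|x|^{\beta_-}}\Big)\quad\hbox{as }x\to0.
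\end{equation}
\end{defi}
The existence of $\HH$ is what gives a meaning to the hypotheses on the mass. We use no other result that is specific to \cite{gr4} or \cite{gmr}.

The compactness statements concern solutions $\ue\in\huno$ of
$$-\Delta\ue-\gamma\frac{\ue}{|x|^2}-\he\ue=\frac{|\ue|^{\qe-2}\ue}{|x|^s},\qquad\qe:=q-\pe,\eqno{(E_\eps)}$$
where $\eps\to0$ along a sequence and
\begin{equation}\label{hyp}
0\leq\pe<q-2,\qquad\pe\to0,\qquad\he\to h_0\hbox{ in }C^1(\overline\Omega),\qquad\sup_\eps\|\nabla\ue\|_2<\infty.
\end{equation}

\subsection{Non-existence and its stability}

\begin{theorem}[{\cite[Theorem 2]{gmr}}]\label{th:stab}
Assume that one of the following holds:
\begin{itemize}
\item $\gamma\leq\frac{n^2-1}{4}$ and $H(0)\neq0$;
\item $\gamma>\frac{n^2-1}{4}$ and $m_{\gamma,h_0}(\Omega)\neq0$.
\end{itemize}
Suppose that \eqref{one} has no positive solution for $h=h_0$. Then for each $\Lambda>0$ there is $\eps_0>0$ such that, whenever $\|h-h_0\|_{C^1}<\eps_0$, equation \eqref{one} has no positive solution with $\|\nabla u\|_2\leq\Lambda$.
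\end{theorem}

The main application in \cite{gmr} is to star-shaped domains, where the Pohozaev identity excludes positive solutions for $h=h_0$. The authors leave open whether the bound $\Lambda$ can be dispensed with, as it can in the theorem of Druet-Laurain \cite{dl} for $n=3$ and $\gamma=s=0$. Our method shows that on star-shaped domains it can. The next result contains Corollaries 1 and 2 of \cite{gmr}.

\begin{theorem}\label{th:star}
Let $\Omega$ be star-shaped with respect to $0$, and let $h_0+\frac12x\cdot\nabla h_0\leq0$ in $\Omega$. Assume that $H(0)\neq0$ or that $\gamma>\frac{n^2}{4}-1$. Then \eqref{one} has no positive solution when $\|h-h_0\|_{C^1}$ is small enough.
\end{theorem}

\subsection{Multiplicity of solutions}

\begin{theorem}[{\cite[Theorem 3]{gmr}}]\label{th:main}
Assume that $\gamma<\frac{n^2}{4}-1$, and that the principal curvatures of $\bdry$ at $0$ are non-positive and not all zero. Then:
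\begin{enumerate}
\item Every sequence of solutions of $(E_\eps)$ satisfying \eqref{hyp} is pre-compact in $\huno$.
\item For $h=h_0$, equation \eqref{one} has a sequence of solutions $u_k$ with $\|\nabla u_k\|_2\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Compactness theorems and the method of proof} The same arguments give the two remaining compactness theorems of the memoir.

\begin{theorem}[{\cite[Theorem 4]{gmr}}]\label{th:pos}
Assume either that $\gamma\leq\frac{n^2-1}{4}$ and $H(0)<0$, or that $\gamma>\frac{n^2-1}{4}$ and $m_{\gamma,h_0}(\Omega)>0$. Then every sequence of positive solutions of $(E_\eps)$ satisfying \eqref{hyp} is pre-compact in $\huno$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5]{gmr}}]\label{th:null}
Assume that $\gamma<\frac{n^2-1}{4}$, and that the principal curvatures of $\bdry$ at $0$ are non-positive and not all zero. If solutions of $(E_\eps)$ satisfy \eqref{hyp} and $\|\ue\|_2\to0$, then $\ue\to0$ in $\huno$.
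\end{theorem}

The proofs in \cite{gmr} follow the pointwise blow-up theory of Druet-Hebey-Robert \cite{dhr}; see \cite{gmr2,prem} for related developments. They construct all the concentration scales, bound $\ue$ sharply by a sum of bubbles with the help of the Green's function of $L$, and then expand each term of a Pohozaev identity. This also gives exact blow-up rates, which we do not recover. For the theorems only a sign is needed, and four observations provide it.

\begin{itemize}
\item Since $s>0$, the equation is subcritical on each dyadic annulus, so the scale-invariant size $M(r)$ of $\ue$ on $\{|x|=r\}$ is bounded. The curvature term of the Pohozaev identity gives the scale $r$ the weight $M(r)^2dr$. Hence the inner bubbles do not contribute, and they never have to be constructed.
\item Beyond the outermost scale, which we define by a formula, the $L^2$ norm of $\ue$ on spheres satisfies an ordinary differential inequality. This gives all the decay we need.
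\item For positive solutions, every limit of rescalings is axially symmetric. Thus every small dyadic annulus contributes with the sign of $H(0)$, and the logarithmic case $\gamma=\frac{n^2-1}{4}$ needs no separate treatment.
\item The divergence of the min-max levels, which \cite{gmr} takes from \cite{gr2}, follows from an explicit odd map into a finite-dimensional space.
\end{itemize}

Several ingredients are borrowed. Applying the Pohozaev identity at the square root of the outermost scale is the strategy of \cite{ds}, also followed in \cite{cy,yy,gr2,gmr}. Differential inequalities on a cylinder are a standard tool of neck analysis; see for instance \cite{parker}. The use of a critical point of a spherical average in the proof of Theorem \ref{th:pos} is modeled on Schoen's analysis of isolated simple blow-up points; see \cite{li}. The symmetry in Appendix B is known from \cite{cl,gr4}, and we reprove it with their rotating planes, in the integral form of \cite{terr}. Inequality \eqref{lions} is the device behind the vanishing lemma of Lions \cite{lions}.

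\subsection{Plan of the paper} Sections \ref{sec:setup} and \ref{sec:ode} contain the preliminary estimates. Theorems \ref{th:main}(1) and \ref{th:null} are proved in Section \ref{sec:cpct}. Section \ref{sec:pos} deals with positive solutions and proves Theorem \ref{th:pos}. Multiplicity is proved in Section \ref{sec:mult}, which does not depend on Section \ref{sec:pos}, and the non-existence theorems in Section \ref{sec:non}. Two short appendices treat the Pohozaev identity and the equation on the half-space.

\section{Setting up the blow-up}\label{sec:setup}

Choose coordinates and a small $r_0\in(0,1)$ such that $\Omega=\{x_1>\varphi(x')\}$ in $B_{8r_0}$, where $\varphi(x')=\frac12II_0(x',x')+O(|x'|^3)$. We take $r_0$ so small that, in this ball, $d$ is smooth on $\overline\Omega$ and the spheres centered at $0$ cross $\bdry$ almost orthogonally. Functions on $\Omega$ are extended by zero, $\nu$ is the outer normal, and $c,C$ are positive constants independent of $\eps$ and $r$. With the notation \eqref{dil}, we set
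$$\omega_r:=\mathbb{S}^{n-1}\cap r^{-1}\Omega,\qquad\hemi:=\mathbb{S}^{n-1}\cap\rnp,\qquad M_u(r):=\sup_{\omega_r}\big(|u^r|+|\nabla u^r|\big).$$
The domains $r^{-1}\Omega$, $r\leq\operatorname{diam}\Omega$, are uniformly smooth and tend to $\rnp$ as $r\to0$. Convergence of functions on them is understood after composition with $x\mapsto(x_1+r^{-1}\varphi(rx'),x')$, which tends smoothly to the identity on bounded sets. At the boundary point $x=(\varphi(ry),ry)$, $y\in\rr^{n-1}$, a direct computation gives
\begin{equation}\label{curv}
r^{-1}(x\cdot\nu)|\nabla u(x)|^2\,dS=\tfrac12\big(II_0(y,y)+O(r|y|^3)\big)\,|\nabla u^r(x/r)|^2\,dy.
\end{equation}

Call $u\in C^2(\Ono)$ \emph{tame} if it vanishes on $\bdry\setminus\{0\}$ and $|\Delta u|\leq K|x|^{-2}|u|$ for some $K$. This inequality is invariant under dilations. The following two classical estimates for equations with a bounded potential therefore hold for tame functions, with constants that depend on $K$ and on the annulus, but not on $r$.
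\begin{itemize}
\item[(R)] \emph{Local regularity} \cite[Chapters 8 and 9]{gt}. For $m<\infty$, the $W^{2,m}$ norm of $u^r$ on $r^{-1}\Omega\cap\{1/R<|x|<R\}$ is at most $C$ times its $L^2$ norm on a slightly larger annulus. In particular, $L^2_{loc}$ bounds give $C^1_{loc}$ compactness away from $0$.
\item[(H)] \emph{Boundary Harnack inequality} (see \cite{bcn} for the upper bound; the lower bound is Hopf's lemma). If $u>0$ and $Rr\leq4r_0$, any two values of $u/d$ on $\Omega\cap\{r/R\leq|x|\leq Rr\}$ have ratio at most $C$. The same is true on $\Omega\setminus B_\rho$, with a constant depending on $\rho>0$.
\end{itemize}

In Sections \ref{sec:setup} to \ref{sec:pos}, $(\ue)$ is a sequence of solutions of $(E_\eps)$ satisfying \eqref{hyp}, and we extract subsequences freely. Thus $\ue\rightharpoonup u_0$ in $\huno$, and $u_0$ solves \eqref{one} with $h=h_0$, which we regard as $(E_0)$ with $p_0=0$. For $\eps\geq0$, let $M_\eps:=M_{\ue}$ and
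\begin{equation}\label{def:V}
V_\eps(x):=|x|^{2-s}|\ue(x)|^{\qe-2}=|x|^{a\pe}\big(|x|^a|\ue(x)|\big)^{\qe-2},
\end{equation}
so that the right-hand side of $(E_\eps)$ is $V_\eps\ue/|x|^2$.

\begin{lemma}\label{lem:bound}
We have $M_\eps\leq C$ and $V_\eps\leq C$. The functions $\ue$ are tame with a common constant, and $\ue\to u_0$ in $C^1_{loc}(\Ono)$. For each fixed $\eps\geq0$, $M_\eps(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
The function $w=\ue^r$ is bounded in $L^{\frac{2n}{n-2}}$, uniformly in $\eps$ and $r$, and solves
\begin{equation}\label{scaled}
-\Delta w-\gamma\frac{w}{|x|^2}-r^2\he(rx)w=r^{a\pe}\frac{|w|^{\qe-2}w}{|x|^s}\quad\hbox{in }r^{-1}\Omega.
\end{equation}
On $\{\frac12<|x|<2\}$ this reads $-\Delta w=bw$, where $|b|\leq C(1+|w|^{q-2})$ is bounded in $L^{n/(2-s)}$. Since $\frac{n}{2-s}>\frac n2$, Moser's estimate bounds $w$, hence $b$, on smaller annuli. The $W^{2,m}$ and Schauder estimates now show that $\ue\in C^2(\Ono)$ and that
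$$M_\eps(r)\leq C\|\ue\|_{L^{2n/(n-2)}(\{r/2<|x|<2r\})}.$$
All the assertions follow from this, \eqref{def:V} and (R).
\end{proof}

\begin{lemma}\label{lem:blow}
If $\ue$ does not converge to $u_0$ in $\huno$, then along a subsequence
\begin{equation}\label{blow}
V_\eps(x_\eps)\geq\eta_0>0\quad\hbox{for some points }x_\eps\to0.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise $\lim_{\delta\to0}\limsup_{\eps\to0}\sup_{B_\delta}V_\eps=0$. By Hardy's inequality, the integrals $\int\ue^2|x|^{-2}$ are bounded. With the convergence away from $0$, we get
$$Q(\ue)=\int_\Omega V_\eps\frac{\ue^2}{|x|^2}dx+o(1)\longrightarrow\int_\Omega V_0\frac{u_0^2}{|x|^2}dx=Q(u_0).$$
Since $\sqrt Q$ is an equivalent Hilbert norm, the convergence is strong.
\end{proof}

We say that \emph{blow-up occurs} when \eqref{blow} holds. To exclude it, we use the Pohozaev identity in Emden-Fowler variables. To a function $u$ we associate $v(r,\theta):=u^r(\theta)$, $\theta\in\omega_r$, and a dot stands for $r\partial_r$. Then $(E_\eps)$ becomes
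\begin{equation}\label{cyl}
\ddot v+\Delta_\theta v+\big(n-1-\sigma^2+r^2\he+V_\eps\big)v=0.
\end{equation}
For $r\leq r_0$, define
\begin{align*}
\FF_u(r)&:=\frac12\int_{\omega_r}\Big(\dot v^2-|\nabla_\theta v|^2+(n-1-\sigma^2)v^2\Big)d\theta,\\
P_\eps(r)&:=\FF_{\ue}(r)+\int_{\omega_r}\Big(\frac{r^2\he(r\theta)}{2}+\frac{V_\eps(r\theta)}{\qe}\Big)(\ue^r)^2\,d\theta,\\
I_\eps(r)&:=\frac12\int_{\bdry\cap B_r}(x\cdot\nu)|\nabla\ue|^2dS-\int_{\Omega\cap B_r}\Big(\he+\frac{x\cdot\nabla\he}{2}\Big)\ue^2\,dx.
\end{align*}
Since $|x\cdot\nu|\leq C|x|^2$ on $\bdry$, we have
\begin{equation}\label{rough}
|P_\eps(r)|\leq CM_\eps(r)^2,\quad\ \int_{B_r}\ue^2\,dx\leq C\int_0^r\rho M_\eps^2\,d\rho,\quad\ |I_\eps(r)|\leq C\int_0^rM_\eps^2\,d\rho.
\end{equation}
The Pohozaev identity (see Appendix A) states that
\begin{equation}\label{poho}
I_\eps(r)+P_\eps(r)=\frac{a\pe}{\qe}\int_{\Omega\cap B_r}\frac{|\ue|^{\qe}}{|x|^s}dx\geq0.
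\end{equation}

\section{A differential inequality}\label{sec:ode}

Let $f_u(r):=\|u^r\|_{L^2(\omega_r)}$. Then $f_u\leq CM_u$, and for tame functions (R) gives
\begin{equation}\label{Mf}
M_u(r)\leq C\sup_{[r/2,2r]}f_u.
\end{equation}

\begin{lemma}\label{lem:ode}
Let $u$ be a tame solution of $-\Delta u-\gamma|x|^{-2}u-hu=V|x|^{-2}u$, and let $f=f_u$. At each $r\leq r_0$ where $f(r)>0$,
$$\ddot f(r)\geq\Big(\sigma^2-C_0r-\sup_{|x|=r}V\Big)f(r),$$
where $C_0$ depends only on $\Omega$ and on a bound for $\|h\|_\infty$.
\end{lemma}

\begin{proof}
Both $v^2$ and $v\dot v$ vanish on $\partial\omega_r$. We may thus differentiate $f^2=\int_{\omega_r}v^2$ twice without boundary terms, and $f\ddot f+\dot f^2=\int_{\omega_r}(\dot v^2+v\ddot v)$. By Cauchy-Schwarz, $\dot f^2\leq\int_{\omega_r}\dot v^2$. Writing the equation in the form \eqref{cyl}, we obtain
$$f\ddot f\geq\int_{\omega_r}\Big(|\nabla_\theta v|^2+\big(\sigma^2-(n-1)-r^2h-V\big)v^2\Big)d\theta.$$
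The set $\omega_r$ lies in a spherical cap of radius $\frac\pi2+Cr$, and this cap is $(1+O(r))$-bi-Lipschitz to $\hemi$, whose first Dirichlet eigenvalue is $n-1$. Hence $\int_{\omega_r}|\nabla_\theta v|^2\geq(n-1-Cr)f^2$.
\end{proof}

\begin{lemma}\label{lem:lin}
If $w\not\equiv0$ is tame and $Lw=0$ in $\Omega$, then $\liminf_{r\to0}r^\sigma f_w(r)>0$.
\end{lemma}

\begin{proof}
Suppose that the lower limit is zero. Fix $\tau$ with $\max\{0,\sigma-1\}<\tau<\sigma$. If $\delta$ is small, then on $(0,\delta]$ we have $\sigma^2-C_0r>0$, and both $r^\tau$ and $r^{-\sigma}+r^{-\tau}$ satisfy $\ddot\psi\leq(\sigma^2-C_0r)\psi$. So does
$$\psi:=f_w(\delta)(r/\delta)^\tau+\alpha(r^{-\sigma}+r^{-\tau}),\qquad\alpha>0.$$
The difference $f_w-\psi$ is negative at $\delta$ and along a sequence of radii tending to $0$, and by Lemma \ref{lem:ode} it has no positive local maximum. Thus $f_w\leq\psi$. Letting $\alpha\to0$ and using \eqref{Mf}, we get $M_w(r)\leq Cr^\tau$. Then $|\nabla w|$ and $w/|x|$ belong to $L^2(\Omega)$, and cutting off near $0$ shows that $w\in\huno$. Hence $Q(w)=0$, which contradicts coercivity.
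\end{proof}

\section{The outermost scale and the proof of compactness}\label{sec:cpct}

\begin{proposition}\label{prop:sc}
Assume that blow-up occurs, and that either
$${\rm(a)}\ \ \sigma>1,\qquad\hbox{or}\qquad{\rm(b)}\ \ \sigma>\tfrac12\ \hbox{ and }\ u_0\equiv0.$$
Then $II_0$ either vanishes or has a positive eigenvalue.
\end{proposition}

In view of Lemma \ref{lem:blow}, this proposition proves Theorem \ref{th:main}(1) and Theorem \ref{th:null}.

\begin{proof}
Fix $\tau\in(1,\sigma)$ in case (a), and $\tau\in(\frac12,\sigma)$ in case (b). By Lemma \ref{lem:bound}, $V_0(x)\to0$ as $x\to0$. We can thus choose $\eta\in(0,\eta_0)$, and then $\delta\in(0,r_0)$, such that $\tau^2+\eta+C_0\delta\leq\sigma^2$ and $V_0\leq\eta/2$ for $0<|x|\leq\delta$. The outermost scale is
$$\me:=\max\big\{|x|:\ 0<|x|\leq\delta,\ V_\eps(x)\geq\eta\big\}.$$
It is well defined for small $\eps$ by \eqref{blow}, and $\me\to0$ because $V_\eps\to V_0$ locally uniformly away from $0$.

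\step{\ref{sec:cpct}.1} Let $f_\eps:=f_{\ue}$ and $b_\eps:=\sup_{\Omega\setminus B_\delta}|\ue|\leq C$. We claim that
\begin{equation}\label{neck}
f_\eps(r)\leq C(\me/r)^\tau+Cb_\eps r^\tau\quad\hbox{for }0<r\leq\delta.
\end{equation}
For $r\leq\me$, this follows from Lemma \ref{lem:bound}. On $(\me,\delta)$, Lemma \ref{lem:ode} gives $\ddot f_\eps\geq\tau^2f_\eps$ wherever $f_\eps>0$. Hence $f_\eps-f_\eps(\me)(\me/r)^\tau-f_\eps(\delta)(r/\delta)^\tau$ has no positive local maximum there. It is non-positive at both ends, and the claim follows.

\step{\ref{sec:cpct}.2} We claim that $b_\eps=O(\me^\tau)$ in case (b). If not, then $\me^\tau=o(b_\eps)$ along a subsequence. By \eqref{neck} and (R), $\ue/b_\eps$ converges in $C^1_{loc}(\Ono)$ to some $w$ with $\sup_{\Omega\setminus B_\delta}|w|=1$ and $f_w(r)\leq Cr^\tau$. Since $V_\eps\to0$ away from $0$, $w$ is a tame solution of $Lw=0$. This contradicts Lemma \ref{lem:lin}.

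\step{\ref{sec:cpct}.3} We pass to the limit in the Pohozaev identity. Let $\re:=\sqrt{\me}$ in case (a) and $\re:=\delta/2$ in case (b). In both cases, $b_\eps r^\tau\leq C(\me/r)^\tau$ for $r\leq2\re$. Lemma \ref{lem:bound}, \eqref{Mf} and \eqref{neck} then give
\begin{equation}\label{decay}
M_\eps(r)\leq C\min\{1,(\me/r)^\tau\}\quad\hbox{for }0<r\leq\re.
\end{equation}
By \eqref{rough}, $P_\eps(\re)$ is $O(\me^\tau)$ in case (a) and $O(\me^{2\tau})$ in case (b), hence $o(\me)$ in both. Moreover, for $1<\alpha<\min\{2,2\tau\}$,
$$\int_{B_{\re}}\ue^2\,dx\leq C\int_0^1\rho\,(\me/\rho)^\alpha d\rho=o(\me).$$
By Lemma \ref{lem:bound} and (R), $\ue^{\me}$ converges to a function $U$ in $C^1_{loc}(\overline{\rnp}\setminus\{0\})$, and weakly in $W^{2,2}_{loc}$ of the same set. The limit vanishes on $\partial\rnp\setminus\{0\}$ and satisfies $|\Delta U|\leq K|x|^{-2}|U|$. By \eqref{def:V} and the definition of $\me$, we have $\max_{|x|=1}|U|^{q-2}\geq\eta$, so $U\not\equiv0$.

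Now apply \eqref{curv} with $r=\me$. By \eqref{decay}, its right-hand side is dominated on $\bdry\cap B_{\re}$ by $C|y|^{2-n}\min\{1,|y|^{-2\tau}\}\,dy$, which is integrable on $\rr^{n-1}$ because $2\tau>1$. Dominated convergence and \eqref{poho} yield
\begin{equation}\label{sign}
\frac14\int_{\rr^{n-1}}II_0(y,y)\,|\nabla U(0,y)|^2dy=\lim_{\eps\to0}\frac{I_\eps(\re)+P_\eps(\re)}{\me}\geq0.
\end{equation}

\step{\ref{sec:cpct}.4} Suppose that $II_0\leq0$ and $II_0\neq0$. By \eqref{sign}, $\nabla U$ vanishes on the non-empty open subset $\{II_0(y,y)<0\}$ of $\partial\rnp$. Let $B$ be a small ball centered at a point of this subset, and extend $U$ by zero to the connected open set $\rnp\cup B$. The extension is in $W^{2,2}_{loc}$, satisfies $|\Delta U|\leq C|U|$ locally, and vanishes on an open subset. By the unique continuation theorem \cite{aron}, such a function vanishes identically. This contradicts $U\not\equiv0$.
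\end{proof}

\section{The localized Pohozaev identity for positive solutions}\label{sec:pos}

In this section $\ue>0$. We prove Theorem \ref{th:pos} and the following proposition.

\begin{proposition}\label{prop:pos}
Assume that $\ue>0$ and $u_0\equiv0$. If $\sigma\geq\frac12$, then $H(0)\geq0$. If $\sigma<\frac12$, then $m_{\gamma,h_0}(\Omega)\leq0$. In both cases, equality holds if $\pe=0$ for all $\eps$.
\end{proposition}

Let $g_u(r):=\int_{\hemi}u^r(\theta)\,\theta_1\,d\theta$ and $g_\eps:=g_{\ue}$. By (H) and (R),
\begin{equation}\label{harnack}
c\,g_\eps(r)\leq M_\eps(\rho)\leq Cg_\eps(r)\quad\hbox{for }r\leq r_0\hbox{ and }r/2\leq\rho\leq2r.
\end{equation}
Take any subsequence of $(\ue)$ and any radii $\re\to0$. By (H), (R) and \eqref{scaled}, a further subsequence of $\ue^{\re}/g_\eps(\re)$ converges in $C^1_{loc}(\overline{\rnp}\setminus\{0\})$ to a solution $W\in C^2(\overline{\rnp}\setminus\{0\})$ of
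\begin{equation}\label{half}
-\Delta W-\gamma\frac{W}{|x|^2}=\kappa\frac{W^{q-1}}{|x|^s},\quad W>0\ \hbox{ in }\rnp,\qquad W=0\ \hbox{ on }\partial\rnp\setminus\{0\},
\end{equation}
where $g_W(1)=1$ and $\kappa:=\lim\re^{a\pe}g_\eps(\re)^{\qe-2}\in[0,\infty)$. We call $W$ a \emph{profile}. If $\kappa>0$, then $g_\eps(\re)\geq c$, so $W\in D^{1,2}_0(\rnp)$ by \eqref{hyp}. Hence, by Lemma \ref{lem:half} in Appendix B, every profile satisfies $g_W(\frac12)\leq2^\sigma$ and depends only on $x_1$ and $|x'|$.

We also record a computation. If $W=x_1(A_+|x|^{-\beta_+}+A_-|x|^{-\beta_-})$, then $v=(A_+r^{-\sigma}+A_-r^\sigma)\theta_1$. Since $-\Delta_\theta\theta_1=(n-1)\theta_1$, we get, with $\hemi$ in place of $\omega_r$,
\begin{equation}\label{flux}
\FF_W(r)=\frac12\int_{\hemi}(\dot v^2-\sigma^2v^2)\,d\theta=-\Theta A_+A_-,\qquad\Theta:=2\sigma^2\int_{\hemi}\theta_1^2\,d\theta>0.
\end{equation}

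\step{\ref{sec:pos}.1} We claim that for each $\tau>\sigma$ there is $\delta>0$ such that
\begin{equation}\label{growth}
M_\eps(\rho)\leq C(r/\rho)^\tau M_\eps(r)\quad\hbox{for }\rho\leq r\leq\delta\hbox{ and }\eps\leq\delta.
\end{equation}
Indeed, $g_\eps(r/2)\leq2^\tau g_\eps(r)$ for all small $r$ and $\eps$, since otherwise some profile would satisfy $g_W(\frac12)\geq2^\tau$. The claim follows by iteration and \eqref{harnack}. If $\sigma<\frac12$, we may take $\tau<\frac12$, and \eqref{rough} gives
\begin{equation}\label{small}
|I_\eps(r)|\leq CrM_\eps(r)^2\quad\hbox{for }r,\eps\leq\delta.
\end{equation}

\step{\ref{sec:pos}.2} We claim that if $H(0)\neq0$, there is $\delta>0$ such that
\begin{equation}\label{mean}
H(0)\,I_\eps(r)\geq c\int_0^rM_\eps^2\,d\rho\quad\hbox{for }r,\eps\leq\delta.
\end{equation}
Let $W$ be the profile obtained along radii $\re\to0$. By \eqref{harnack}, the volume integral in $I_\eps(\re)-I_\eps(\re/2)$ is $O(\re^2g_\eps(\re)^2)$. So \eqref{curv} and the symmetry of $W$ give
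\begin{align*}
\lim_{\eps\to0}\frac{I_\eps(\re)-I_\eps(\re/2)}{\re\,g_\eps(\re)^2}&=\frac14\int_{\frac12<|y|<1}II_0(y,y)|\nabla W(0,y)|^2dy\\
&=\frac{H(0)}{4(n-1)}\int_{\frac12<|y|<1}|y|^2|\nabla W(0,y)|^2dy.
\end{align*}
The last integral is positive by Hopf's lemma. Every sequence of pairs $(\eps,r)\to(0,0)$ has a subsequence that produces a profile. Therefore there is $c>0$ such that $H(0)(I_\eps(r)-I_\eps(r/2))\geq c\,r\,g_\eps(r)^2$ for all small $r$ and $\eps$. Summing over the radii $2^{-j}r$ and using \eqref{harnack}, we obtain \eqref{mean}.

\step{\ref{sec:pos}.3} Let $\sigma<\frac12$, and let $w>0$ be a tame solution of $Lw=0$. We claim that, for some $\chi>0$,
\begin{equation}\label{mass}
M_w(r)=O(r^{-\sigma})\quad\hbox{and}\quad\FF_w(r)\to-\chi\,m_{\gamma,h_0}(\Omega)\quad\hbox{as }r\to0.
\end{equation}
Let $\HH$ be as in Definition \ref{def:mass}, and let $\alpha:=\inf_\Omega w/\HH$. If $w-\alpha\HH\not\equiv0$, then it is positive, and Lemma \ref{lem:lin} and (H) give $w-\alpha\HH\geq c\,d|x|^{-\beta_+}\geq c'\HH$ with $c'>0$. This contradicts the definition of $\alpha$. We may thus assume that $w=\HH$.

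Let $R$ be the remainder in \eqref{exp:H}. It vanishes on $\bdry\setminus\{0\}$ and is $o(|x|^{1-\beta_-})$. The function $d-x_1$ is smooth near $0$ and is $O(|x|^2)$, so
$$(\Delta+\gamma|x|^{-2})\big(d\,|x|^{-\beta_\pm}\big)=(\Delta+\gamma|x|^{-2})\big((d-x_1)|x|^{-\beta_\pm}\big)=O(|x|^{-\beta_\pm}).$$
As $\beta_+<\beta_-+1$, it follows that $\Delta R=o(|x|^{-1-\beta_-})$. The gradient estimate for Poisson's equation, applied to $R^r$, yields $\nabla R=o(|x|^{-\beta_-})$. The functions $(d-x_1)|x|^{-\beta_\pm}$ and their gradients obey the same bounds as $R$ and $\nabla R$. Hence
$$\HH^r(\theta)=(c_1r^{-\sigma}+c_2r^\sigma)\theta_1+o(r^\sigma),$$
and this expansion can be differentiated once by $r\partial_r$ and $\nabla_\theta$. Finally, $\omega_r$ and $\hemi$ differ by a set of measure $O(r)$. So \eqref{flux} gives $\FF_\HH(r)=-\Theta c_1c_2+o(1)+O(r^{1-2\sigma})$, which proves \eqref{mass}.

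\begin{proof}[Proof of Proposition \ref{prop:pos}]
Fix $x_0\in\Omega$. By (H) and (R), $\ue/\ue(x_0)$ converges in $C^1_{loc}(\Ono)$ to some $w>0$. Since $u_0\equiv0$, $w$ is a tame solution of $Lw=0$.

Let $\sigma\geq\frac12$. Suppose that $H(0)<0$, or that $H(0)\neq0$ and $\pe\equiv0$. In either case, \eqref{poho} and \eqref{mean} imply $|I_\eps(\delta)|\leq|P_\eps(\delta)|$, and therefore
$$\int_0^\delta M_\eps^2\,d\rho\leq CM_\eps(\delta)^2.$$
Dividing by $\ue(x_0)^2$ and using Fatou's lemma, we get $\int_0^\delta M_w^2\,d\rho<\infty$. This is impossible, since $M_w(\rho)^2\geq c\rho^{-2\sigma}$ near $0$ by Lemma \ref{lem:lin}.

Let $\sigma<\frac12$. By \eqref{poho} and \eqref{small}, $P_\eps(r)\geq-CrM_\eps(r)^2$ for $r,\eps\leq\delta$. Dividing by $\ue(x_0)^2$ and letting $\eps\to0$, we get
$$\FF_w(r)\geq-CrM_w(r)^2\geq-Cr^{1-2\sigma}.$$
If $\pe\equiv0$, the same argument gives $|\FF_w(r)|\leq Cr^{1-2\sigma}$. We conclude by letting $r\to0$ and using \eqref{mass}.
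\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
By Proposition \ref{prop:pos}, $u_0\not\equiv0$, so $u_0>0$ by the strong maximum principle. Suppose that blow-up occurs. By \eqref{blow}, \eqref{def:V} and \eqref{harnack}, $g_\eps\geq c$ on $[|x_\eps|,2|x_\eps|]$. Let $\re$ be a minimum point of $g_\eps$ on $[|x_\eps|,r_0]$. We have $g_\eps\to g_0>0$ locally uniformly on $(0,r_0]$, and $g_0(r)\to0$ as $r\to0$. Hence
$$g_\eps(\re)\to0,\qquad\re\to0,\qquad\re>2|x_\eps|\ \hbox{ for small }\eps.$$
The profile $W$ along $\re$ thus has $\kappa=0$, and $g_W$ has a local minimum at $1$. By Lemma \ref{lem:half}(ii), $W=Ax_1(|x|^{-\beta_+}+|x|^{-\beta_-})$ with $A>0$. Now \eqref{flux} gives $P_\eps(\re)/g_\eps(\re)^2\to-\Theta A^2<0$. On the other hand, $I_\eps(\re)\leq o(g_\eps(\re)^2)$, by \eqref{mean} if $H(0)<0$ and by \eqref{small} if $\sigma<\frac12$. This contradicts \eqref{poho}, and Lemma \ref{lem:blow} ends the proof.
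\end{proof}

\section{Proof of multiplicity}\label{sec:mult}

We prove Theorem \ref{th:main}(2). Take $\he=h_0$ and $0<\pe\to0$. Equip $\huno$ with the Hilbert norm $\sqrt Q$, and let $\Sigma$ be its unit sphere. Let $\Gamma_k$ be the family of compact symmetric sets $F\subset\Sigma$ of genus at least $k$, that is, such that every odd continuous map $F\to\rr^{k-1}$ has a zero. By the Borsuk-Ulam theorem, $\Gamma_k$ contains the unit sphere of each $k$-dimensional subspace. For $\eps\geq0$, set
$$J_\eps(u):=\int_\Omega\frac{|u|^{\qe}}{|x|^s}dx,\qquad c_{k,\eps}:=\sup_{F\in\Gamma_k}\min_FJ_\eps\in(0,\infty).$$

\begin{lemma}\label{lem:genus}
We have $c_{k,0}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $D:=\{1<|x|<2\}$. For $u\in\Sigma$ and $j\in\mathbb{Z}$, let $T_ju$ be the restriction of $u^{2^j}$ to $D$. By Hardy's inequality, $\sum_j\|T_ju\|^2_{H^1(D)}\leq C_1$ on $\Sigma$. Hence
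\begin{equation}\label{lions}
J_0(u)\leq\sum_j\|T_ju\|^q_{L^q(D)}\leq C\sup_j\|T_ju\|_{L^q(D)}^{q-2}.
\end{equation}
Fix $\eta>0$ and an orthonormal basis $(e_i)$ of $H^1(D)$. The embedding $H^1(D)\subset L^q(D)$ is compact, so there is an integer $N$ such that
$$\|w\|^2_{H^1(D)}\leq C_1\ \hbox{ and }\ \max_{i\leq N}|\langle w,e_i\rangle|\leq\tfrac1N\quad\Longrightarrow\quad\|w\|_{L^q(D)}\leq\eta.$$
List the linear forms $u\mapsto\langle T_ju,e_i\rangle$, $i\leq N$, $j\in\mathbb{Z}$, as $\ell_1,\ell_2,\dots$, and put
$$z_m(u):=\operatorname{sign}(\ell_m(u))\,\big(|\ell_m(u)|-\tfrac1N\big)^+.$$
Since $\sum_m\ell_m(u)^2\leq C_1$, at most $k_0:=\lceil C_1N^2\rceil$ of the numbers $z_m(u)$ are non-zero. The map
$$\Phi:\Sigma\to\rr^{k_0},\qquad\Phi(u):=\Big(\sum_{m\geq1}2^{-lm}z_m(u)\Big)_{1\leq l\leq k_0},$$
is odd and continuous. If $k>k_0$, each $F\in\Gamma_k$ therefore contains a zero $u$ of $\Phi$. The nodes $2^{-m}$ are distinct and non-zero, so by Vandermonde's determinant all the $z_m(u)$ vanish. Then $\|T_ju\|_{L^q(D)}\leq\eta$ for all $j$, and \eqref{lions} gives $c_{k,0}\leq C\eta^{q-2}$.
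\end{proof}

We use the Ljusternik-Schnirelmann theorem in the following form (see \cite{szulkin}). If $E$ is an even $C^1$ functional on $\Sigma$ that is bounded below and satisfies the Palais-Smale condition, then $\inf_{F\in\Gamma_k}\max_FE$ is a critical value for every $k$.

For $\eps>0$, this applies to $E=1/J_\eps$. Indeed, along a Palais-Smale sequence we have $c\leq J_\eps(w_j)\leq C$ and $\nabla J_\eps(w_j)-\qe J_\eps(w_j)w_j\to0$, and $\nabla J_\eps$ is a compact map because $\qe<q$. We get $w\in\Sigma$ with $c_{k,\eps}Lw=|x|^{-s}|w|^{\qe-2}w$. Then $u_{k,\eps}:=c_{k,\eps}^{-1/(\qe-2)}w$ solves $(E_\eps)$, and
$$Q(u_{k,\eps})=c_{k,\eps}^{-2/(\qe-2)}.$$
Fix $k$. Testing with the unit sphere of a fixed $k$-dimensional subspace shows that $\liminf_{\eps\to0}c_{k,\eps}>0$, so $(u_{k,\eps})_\eps$ is bounded. By Theorem \ref{th:main}(1), a subsequence converges strongly to a solution $u_k$ of \eqref{one} with $h=h_0$. H\"older's inequality gives $J_\eps\leq(1+o(1))J_0^{\qe/q}$, so $\limsup_{\eps\to0}c_{k,\eps}\leq c_{k,0}$. Therefore $Q(u_k)\geq c_{k,0}^{-2/(q-2)}$, which tends to infinity by Lemma \ref{lem:genus}.\qed

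\section{Proof of the non-existence results}\label{sec:non}

\begin{proof}[Proof of Theorem \ref{th:stab}]
If the conclusion fails for some $\Lambda$, there are positive solutions of $(E_\eps)$ satisfying \eqref{hyp} with $\pe\equiv0$. Their weak limit $u_0\geq0$ solves \eqref{one} with $h=h_0$. By hypothesis it is not positive, so $u_0\equiv0$ by the strong maximum principle. Proposition \ref{prop:pos} then gives $H(0)=0$ if $\gamma\leq\frac{n^2-1}{4}$, and $m_{\gamma,h_0}(\Omega)=0$ otherwise. Both are excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:star}]
Suppose that $\ue>0$ solves $(E_\eps)$ with $\pe\equiv0$ and $\he\to h_0$ in $C^1$. No bound on the energy is assumed.

\step{\ref{sec:non}.1} We claim that $|x|^a\ue\leq C$. We use the rescaling argument of Gidas-Spruck and their Liouville theorems \cite{gs1,gs2}: for $1<q-1<\frac{n+2}{n-2}$, the equation $-\Delta Z=Z^{q-1}$ has no positive solution on $\rn$, and none on a half-space with zero boundary values.

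If the claim fails, then $w_\eps:=\ue^{\re}$ satisfies $\sup_{|x|=1}w_\eps\to\infty$ along a subsequence, for some $\re\leq\operatorname{diam}\Omega$. Let $\ell$ be the distance to the boundary of the annulus $\{\frac12\leq|x|\leq2\}$, let $y_\eps$ maximize $\ell^2w_\eps^{q-2}$ on this annulus, and let $\lambda_\eps:=w_\eps(y_\eps)^{-(q-2)/2}$. Then $\ell(y_\eps)/\lambda_\eps\to\infty$. The functions $z\mapsto w_\eps(y_\eps+\lambda_\eps z)/w_\eps(y_\eps)$ equal $1$ at $0$, and are bounded by $2^{2/(q-2)}$ for $|z|\leq\ell(y_\eps)/(2\lambda_\eps)$. By \eqref{scaled} and elliptic estimates, a subsequence converges to a positive multiple of a solution $Z$ as above. This is a contradiction.

Thus the $\ue$ are tame with a common constant. Estimates \eqref{rough}, \eqref{harnack} and \eqref{growth} remain valid, since they rely only on the bound just proved and on Lemma \ref{lem:half}(i), which does not require finite energy.

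\step{\ref{sec:non}.2} The Pohozaev identity on the whole of $\Omega$ (see Appendix A) gives
$$N_\eps:=\int_{\bdry}(x\cdot\nu)|\nabla\ue|^2dS=\int_\Omega(2\he+x\cdot\nabla\he)\ue^2\,dx\leq o(1)\int_\Omega\ue^2\,dx.$$
We reach a contradiction by showing that $\int_\Omega\ue^2\leq CN_\eps$. Since $\Omega$ is star-shaped and bounded, $x\cdot\nu\geq0$ and $x\cdot\nu\not\equiv0$ on $\bdry$. On $\bdry\setminus\{0\}$, $|\nabla\ue|$ is the limit of $\ue/d$. So (H) gives $\ue^2\leq C_\rho N_\eps$ outside $B_\rho$ for each $\rho>0$, and it remains to integrate over a small ball $B_\delta$.

If $\sigma<1$, we use \eqref{rough}, then \eqref{growth} with $\tau<1$, and then (R), to get $\int_{B_\delta}\ue^2\leq CM_\eps(\delta)^2\leq CN_\eps$.

If $H(0)\neq0$, then $H(0)>0$ because $x\cdot\nu\geq0$. For small $r$, the integral of $x\cdot\nu$ over $\bdry\cap(B_r\setminus B_{r/2})$ is therefore at least $cr^{n+1}$, and (H) gives $|\nabla\ue|\geq cr^{-n/2}g_\eps(r)$ on this set. Summing over dyadic radii, we get $N_\eps\geq c\int_0^\delta M_\eps^2\,d\rho\geq c\int_{B_\delta}\ue^2$.
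\end{proof}

\section{Appendix A: The Pohozaev identity}

Let $u=\ue$, and consider on $\Ono$ the $C^1$ vector field
$$X:=(x\cdot\nabla u+au)\nabla u-\Big(\frac{|\nabla u|^2}{2}-\frac{\gamma u^2}{2|x|^2}-\frac{\he u^2}{2}-\frac{|u|^{\qe}}{\qe|x|^s}\Big)x.$$
Using $(E_\eps)$ and $n-s=aq$, one finds
$$\operatorname{div}X=\Big(\he+\frac{x\cdot\nabla\he}{2}\Big)u^2+\frac{a\pe}{\qe}\,\frac{|u|^{\qe}}{|x|^s}.$$
On $\bdry\setminus\{0\}$, we have $X\cdot\nu=\frac12(x\cdot\nu)|\nabla u|^2$. Substituting $u=r^{-a}v$, $r\partial_ru=r^{-a}(\dot v-av)$ and $\gamma-a^2=n-1-\sigma^2$, we see that the outward flux of $X$ through $\Omega\cap\partial B_r$ is $P_\eps(r)$. For fixed $\eps$, Lemma \ref{lem:bound} gives $P_\eps(\rho)\to0$ as $\rho\to0$. The divergence theorem on $\Omega\cap(B_r\setminus B_\rho)$ thus yields \eqref{poho}. On $\Omega\setminus B_\rho$, it yields the identity used in Step \ref{sec:non}.2.

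\section{Appendix B: Positive solutions on the half-space}

\begin{lemma}\label{lem:half}
Let $\kappa\geq0$, and let $W\in C^2(\overline{\rnp}\setminus\{0\})$ solve \eqref{half}.
\begin{itemize}
\item[(i)] The function $r^\sigma g_W(r)$ is non-decreasing.
\item[(ii)] If $\kappa=0$, then $W=x_1(A_+|x|^{-\beta_+}+A_-|x|^{-\beta_-})$ with $A_\pm\geq0$.
\item[(iii)] If $\kappa=0$ or $W\in D^{1,2}_0(\rnp)$, then $W$ depends only on $x_1$ and $|x'|$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $v(r,\theta)=W^r(\theta)$ vanishes on $\partial\hemi$ and satisfies
$$\ddot v+\Delta_\theta v+(n-1-\sigma^2)v=-\kappa v^{q-1}.$$

(i) Integrating against $\theta_1$ gives $\ddot g_W\leq\sigma^2g_W$. This says that $r^\sigma g_W$ is a concave function of $r^{2\sigma}\in(0,\infty)$. Being positive, it is non-decreasing.

(ii) Now $\ddot g_W=\sigma^2g_W$, so $g_W$ is a combination of $r^{\pm\sigma}$ with non-negative coefficients. Let $\psi$ be a Dirichlet eigenfunction of $\hemi$ with eigenvalue $\lambda>n-1$. Then $\int_{\hemi}v\psi$ is a combination of $r^{\pm\sigma'}$, where $\sigma'=(\sigma^2+\lambda-n+1)^{1/2}>\sigma$. It is also $O(g_W)$ at $0$ and at infinity, because $|\psi|\leq C\theta_1$. So it vanishes, and $v(r,\cdot)$ is a fixed multiple of $g_W(r)\theta_1$.

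(iii) By (ii), we may assume that $W\in D^{1,2}_0(\rnp)$. Write $(x_2,x_1)=\rho(\cos\phi,\sin\phi)$ with $0<\phi<\pi$. For $0<\lambda\leq\frac\pi2$, let $S_\lambda:=\{0<\phi<\lambda\}$, and let $W_\lambda$ be the composition of $W$ with the reflection $\phi\mapsto2\lambda-\phi$. This reflection preserves $|x|$, so $W_\lambda$ solves the same equation as $W$ in $S_\lambda$. Put
$$z:=(W-W_\lambda)^+\,\mathbf{1}_{S_\lambda}\in D^{1,2}_0(S_\lambda),\qquad e(\lambda):=\int_{\{z>0\}}\frac{W^q}{|x|^s}dx.$$
We test the difference of the two equations with $z$. Hardy's inequality on $\rnp$, whose constant is $\frac{n^2}{4}>\gamma$, and the H\"older and Hardy-Sobolev inequalities give
$$c\|\nabla z\|_2^2\leq\int\Big(|\nabla z|^2-\gamma\frac{z^2}{|x|^2}\Big)dx\leq\kappa(q-1)\int\frac{W^{q-2}z^2}{|x|^s}dx\leq Ce(\lambda)^{1-\frac2q}\|\nabla z\|_2^2.$$
Thus either $e(\lambda)=0$ or $e(\lambda)\geq e_0$, with $e_0>0$ independent of $\lambda$.

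The set of $\lambda\in(0,\frac\pi2)$ such that $W\leq W_\lambda$ in $S_\lambda$ therefore contains all small $\lambda$, and it is relatively closed. It is also open. Indeed, for such a $\lambda$ we have $W=0<W_\lambda$ on the face $\{\phi=0\}$, so $W<W_\lambda$ in $S_\lambda$ by the strong maximum principle. Dominated convergence then gives $e(\lambda')\to0$ as $\lambda'\to\lambda$, so that $e(\lambda')=0$ for $\lambda'$ near $\lambda$.

Letting $\lambda\to\frac\pi2$, we get $W(x_1,x_2,\dots)\leq W(x_1,-x_2,\dots)$ for $x_2>0$. Any unit vector of $\partial\rnp$ can play the role of $e_2$, so $W$ is radial in $x'$.
\end{proof}

\end{document}
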